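\documentclass[oneside,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ER}{\mathrm{ER}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\bft}{\mathbf{t}}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\bfs}{\mathbf{s}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bS}{\mathbf{S}}

\begin{document}

\title[Crossover time on the Erd\H{o}s-R\'enyi random graph]
{The crossover time of Glauber dynamics on the Erd\H{o}s-R\'enyi random graph: a short proof}
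\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Ising model with Metropolis dynamics on the dense Erd\H{o}s-R\'enyi random graph,
in the metastable regime. Den Hollander and Jovanovski showed that, from every configuration in the
metastable set, the average time to reach the stable set agrees with its Curie-Weiss counterpart up
to a polynomial factor. We give a short and self-contained proof, which shows in addition that this
factor and its inverse are tight. The largest average hitting time of a level just past the saddle is
bounded from both sides by the Cauchy-Schwarz inequality. Monotonicity and an elementary Harnack
inequality then show that the starting configuration does not matter. The randomness of the graph
enters only through Hoeffding's bounds.
\end{abstract}

\maketitle

\small
\tableofcontents
\normalsize

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

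\section{Introduction and main results}

Section~\ref{ss:background} introduces the problem. The dynamics and its metastable pair are
defined in Sections~\ref{ss:model}--\ref{ss:pair}. Section~\ref{ss:Kn} recalls the answer for the
complete graph, and Section~\ref{ss:ER} states the result for the random graph
(Theorem~\ref{thm:main} below). Section~\ref{ss:disc} compares the proof with earlier work.

\subsection{Background}
\label{ss:background}

A ferromagnet that is prepared in the minus-phase and exposed to a weak positive field stays in that
phase for a long time before it crosses over to the plus-phase. Two general methods to compute the
crossover time are the pathwise approach (Olivieri and Vares~\cite{OV}) and the potential-theoretic
approach (Bovier and den Hollander~\cite{BdH}). On the complete graph the problem is
one-dimensional, because the magnetization is a Markov process. On a random graph this reduction is
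lost, and configurations with the same magnetization might have very different crossover times.

Den Hollander and Jovanovski~\cite{dHJ} estimated the average crossover time on the dense
Erd\H{o}s-R\'enyi random graph, uniformly in the starting configuration. The purpose of this paper
is to give a much shorter proof of their theorem.

\subsection{Spin-flip dynamics on $\ER_n(p)$}
\label{ss:model}

Fix $p\in(0,1)$. The graph $\ER_n(p)$ has vertices $1,\dots,n$ and independent Bernoulli($p$) edge
indicators $J_{ij}=J_{ji}$, $i<j$. Probability and expectation for the graph are written $\mathbf P$
and $\mathbf E$. Given a field $h>0$, the energy of $\sigma\in\Sigma_n=\{-1,+1\}^n$ is
\begin{equation}
H(\sigma)=-\frac1n\sum_{i<j}J_{ij}\sigma_i\sigma_j-h\sum_i\sigma_i .
\end{equation}
Let $\sigma^i$ be $\sigma$ with the spin at $i$ reversed. The \emph{Glauber dynamics} at inverse
temperature $\beta>0$ is the continuous-time Markov chain with generator
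\begin{equation}
\cL f(\sigma)=\sum_i r_i(\sigma)\,[f(\sigma^i)-f(\sigma)],\qquad
r_i(\sigma)=e^{-\beta[H(\sigma^i)-H(\sigma)]_+}.
\end{equation}
It is reversible for the weights $w=e^{-\beta H}$. For a given graph, $\PP_\sigma$ and $\EE_\sigma$
refer to the chain started at $\sigma$.

The \emph{volume} $|\sigma|$ is the number of plus spins, and $\boxminus$ is the configuration of
volume $0$. Let $A_k=\{\sigma\colon|\sigma|=k\}$, and let $\tau_k$ be the first hitting time of $A_k$.
On $A_k$ the \emph{magnetization} $m(\sigma)=\frac1n\sum_i\sigma_i$ equals $a_k=\frac{2k}{n}-1$.

\subsection{Metastable pair}
\label{ss:pair}

The free energy of the Curie-Weiss model with coupling strength $p/n$ is
\begin{equation}
R(a)=-\frac p2a^2-ha+\frac1\beta\Big(\frac{1+a}2\log\frac{1+a}2+\frac{1-a}2\log\frac{1-a}2\Big),
\qquad a\in[-1,1].
\end{equation}

\begin{definition}[{\bf Metastable regime}]
We call $(\beta,h)$ \emph{metastable} if
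\begin{equation}
\label{eq:regime}
\beta p>1,\qquad 0<h<p\,\chi(\beta p),
\end{equation}
where $\chi(\lambda)=\sqrt{1-1/\lambda}-\frac1{2\lambda}\log[\lambda(1+\sqrt{1-1/\lambda}\,)^2]$.
\hfill$\blacksquare$
\end{definition}

In this regime $R$ has exactly three critical points $\bfm<\bft<\bfs$, namely two local minima with a
local maximum in between (Lemma~\ref{lem:well} below). Put
\begin{equation}
\Gamma=\beta\,[R(\bft)-R(\bfm)]>0 .
\end{equation}
Let $\bM=\bM_n$ and $\bS=\bS_n$ be any deterministic integers such that
\begin{equation}
\label{eq:levels}
a_{\bM}\to\bfm,\qquad a_{\bS}\to\bfs,\qquad n\to\infty .
\end{equation}
We call $A_{\bM}$ the \emph{metastable set} and $A_{\bS}$ the \emph{stable set}. The particular
levels used in \cite{dHJ} satisfy \eqref{eq:levels} (Remark~\ref{rem:levels} below).

\subsection{Metastability on $K_n$}
\label{ss:Kn}

The case $p=1$ is the complete graph $K_n$. There $\EE_\xi[\tau_{\bS}]$ is the same for all
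$\xi\in A_{\bM}$. If $a_{\bM}$ and $a_{\bS}$ are the grid points nearest to $\bfm$ and $\bfs$, then
$e^{-\Gamma n}\,\EE_\xi[\tau_{\bS}]$ converges to an explicit positive constant
\cite[Chapter 13]{BdH}. We mention this for comparison only, and will not use it.

\subsection{Metastability on $\ER_n(p)$}
\label{ss:ER}

\begin{theorem}[{\bf Average crossover time on $\ER_n(p)$}]
\label{thm:main}
Assume \eqref{eq:regime} and \eqref{eq:levels}, and let $L_n\to\infty$ be arbitrary. With
$\mathbf P$-probability tending to $1$,
\begin{equation}
\label{eq:main}
L_n^{-1}\,e^{\Gamma n}\le\EE_\xi[\tau_{\bS}]\le L_n\,e^{\Gamma n}\qquad\forall\,\xi\in A_{\bM}.
\end{equation}
In particular, the exponents defined by $\EE_\xi[\tau_{\bS}]=n^{E_n(\xi)}e^{\beta n[R(\bft)-R(\bfm)]}$
satisfy
\begin{equation}
\label{eq:dHJ}
\lim_{n\to\infty}\mathbf P\Big(\max_{\xi\in A_{\bM}}|E_n(\xi)|\le\tfrac{11}6\,\beta(\bft-\bfm)\Big)=1 .
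\end{equation}
\end{theorem}

\noindent
Statement \eqref{eq:dHJ} is the main result of \cite{dHJ} (Theorem 1.4 there). Its hypothesis is
printed there with a reference to the regime for $p=1$. The intended regime is \eqref{eq:regime}, as
in the abstract and Definition 1.1 of \cite{dHJ}, since otherwise $R$ has no double well.

\subsection{Discussion and outline}
\label{ss:disc}

The theorem has two parts: an estimate for one convenient initial law, and the passage to all
$\xi\in A_{\bM}$. We comment on each.

\medskip\noindent
{\bf 1.} The proof in \cite{dHJ} places the dynamics between two Curie-Weiss dynamics with perturbed
fields. It relies on counting edge boundaries, on capacity bounds, on conditional return times, and
on a short-term and a long-term coupling scheme. It is the only earlier proof of the uniform statement
that we know. From it we keep the comparison of the total upward and downward jump rates with their
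Curie-Weiss values \cite[Section 3.3 and Appendix A]{dHJ}, which we prove afresh in
Lemma~\ref{lem:rates}.

\medskip\noindent
{\bf 2.} For the chain started from the last-exit biased distribution, and for small $h$, Bovier,
Marello and Pulvirenti~\cite{BMP} proved that the prefactor is tight. Bovier, den Hollander, Marello,
Pulvirenti and Slowik~\cite{BdHMPS} extended this to a wide class of random couplings.
Lemma~\ref{lem:CS} below is an elementary form of the Dirichlet and Thomson principles, and the idea
of inserting a Curie-Weiss test function and flow into these principles comes from \cite{BMP}.
Lemma~\ref{lem:weights} is a crude version of the moment and concentration estimates in
\cite{BMP,BdHMPS}. A large part of the work in those papers goes into localising a sum over the
equilibrium potential, for which \cite{BdHMPS} builds on Schlichting and Slowik~\cite{SS}. We avoid
this step by stopping the chain just past the saddle, so that the stable well never enters a sum.

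\medskip\noindent
{\bf 3.} The dependence on the starting configuration is not treated in \cite{BMP}, and is left open
in \cite{BdHMPS}. The established method is to make two copies of the chain coalesce. See Martinelli,
Olivieri and Scoppola~\cite{MOS} for the lattice, Levin, Luczak and Peres~\cite{LLP} for $K_n$,
Bianchi, Bovier and Ioffe~\cite{BBI} for random fields, and \cite[Sections 5--6]{dHJ} for $\ER_n(p)$.
Our main simplification is that the copies need not meet. For \emph{ordered} copies the Hamming
distance is the difference of the volumes, so the drift of the volume alone brings them within
distance $\epsilon n$. A Harnack inequality, applied to the amount by which the average hitting time
falls short of its maximum, covers the remaining distance. No contraction estimate, mixing estimate
or repetition of attempts is needed.

The ingredients are familiar. The monotone coupling is classical \cite{L}. A small exponential cost is
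played off against the large exponential time scale in \cite{BBI}. Harnack inequalities are used for
metastable diffusions in \cite{BEGK}, and together with a coupling for continuous-space chains in
\cite{B}.

\medskip\noindent
{\bf 4.} The proof uses only that the $J_{ij}$ are independent, lie in $[0,1]$ and have mean $p$.
The results quoted without proof are Stirling's formula, Dynkin's formula for finite Markov chains,
and Hoeffding's bounds \eqref{eq:hoeffding}. We do not identify the limit law of the prefactor.

\medskip\noindent
{\bf Outline.} Section~\ref{s:prep} treats the free energy and monotonicity, and
Section~\ref{s:facts} the effect of the disorder. Section~\ref{s:cap} bounds the average time to get
past the saddle. Section~\ref{s:inv} removes the dependence on the starting configuration.
Section~\ref{s:proof} assembles the proof of Theorem~\ref{thm:main}.

Throughout, $n$ is large. Constants and error terms are deterministic, and do not depend on the graph
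or the configuration. We write $x_n\asymp y_n$ if $\log(x_n/y_n)$ is bounded, and $X_n\approx Y_n$ if
$\log(X_n/Y_n)$ is tight under $\mathbf P$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Preparations}
\label{s:prep}

Section~\ref{ss:well} describes the shape of $R$ and fixes two auxiliary levels.
Section~\ref{ss:mono} recalls the monotone coupling and introduces the function $v$ on which the
proof is built.

\subsection{Double-well structure}
\label{ss:well}

\begin{lemma}[{\bf Shape of the free energy}]
\label{lem:well}
Under \eqref{eq:regime}, $R'$ has exactly three zeros $\bfm<\bft<\bfs$. It is negative on
$(-1,\bfm)\cup(\bft,\bfs)$ and positive on $(\bfm,\bft)\cup(\bfs,1)$, and $R''(\bfm)>0>R''(\bft)$.
\end{lemma}

\begin{proof}
We have
\begin{equation}
\label{eq:Rprime}
2\beta R'(a)=\log\frac{1+a}{1-a}-2\beta(pa+h),\qquad \beta R''(a)=\frac1{1-a^2}-\beta p .
\end{equation}
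With $a_*=\sqrt{1-1/(\beta p)}$, the function $R''$ is negative for $|a|<a_*$ and positive for
$|a|>a_*$. The claim follows because $R'(\pm1)=\pm\infty$, $R'(-a_*)=p\chi(\beta p)-h>0$ and
$R'(a_*)=-p\chi(\beta p)-h<0$.
\end{proof}

\begin{remark}
\label{rem:levels}
In \cite{dHJ}, $\bM$ and $\bS$ are the first and the third sign change of the finite-volume version
of $2\beta R'(a_k)$, which equals $\sum_{j=1}^k\frac1j-\sum_{j=1}^{n-k}\frac1j-2\beta(pa_k+h)$. This
is negative for $a_k$ near $-1$. Uniformly on compact subsets of $(-1,1)$, it equals
$2\beta R'(a_k)+o(1)$ and has increments $\frac{4\beta}n[R''(a_k)+o(1)]$. Since the three zeros of $R'$
are simple, \eqref{eq:levels} holds.
\hfill$\blacksquare$
\end{remark}

Fix $\bfb\in(\bft,\bfs)$ so close to $\bft$ that $R(\bfb)>R(\bfm)$, and set
\begin{equation}
\bT=\lfloor\tfrac n2(1+\bft)\rfloor,\qquad \bB=\lfloor\tfrac n2(1+\bfb)\rfloor,\qquad
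\ell=\lceil\sqrt n\,\rceil .
\end{equation}
Then $\bM<\bT<\bT+\ell<\bB<\bS$.

\subsection{Monotonicity}
\label{ss:mono}

In terms of the local fields $h_i(\sigma)=h+\frac1n\sum_{j\ne i}J_{ij}\sigma_j$, the rates are
\begin{equation}
\label{eq:kappa}
r_i(\sigma)=e^{-2\beta[\sigma_ih_i(\sigma)]_+}\in[\kappa,1],\qquad \kappa=e^{-2\beta(1+h)} .
\end{equation}
The chain can therefore be built as follows. Give each vertex $i$ a plus-clock and a minus-clock, all
of them independent Poisson processes of rate $1$ with independent uniform marks in $[0,1]$. When the
$\pm$-clock of $i$ rings, set $\sigma_i=\pm1$ if the mark is at most $e^{\pm2\beta h_i(\sigma)}$. Each
$h_i$ is nondecreasing in the coordinatewise order. Hence two copies that use the same clocks and
marks stay ordered if they start ordered. This is the \emph{monotone coupling}.

Let $v(\sigma)$ be the average time needed from $\sigma$ to reach a volume of at least $\bB$. Then
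\begin{equation}
\label{eq:v}
\cL v=-1\ \text{ on }\{|\sigma|<\bB\},\qquad v=0\ \text{ on }\{|\sigma|\ge\bB\},\qquad
V:=\max_\sigma v(\sigma)=v(\boxminus),
\end{equation}
where the last equality comes from the monotone coupling.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Basic facts}
\label{s:facts}

We compare $\ER_n(p)$ with the Curie-Weiss model in two respects: sums of weights in
Section~\ref{ss:weights} and jump rates in Section~\ref{ss:rates}. Section~\ref{ss:drift} turns the
second comparison into rough bounds on hitting times. We use Hoeffding's bounds \cite{H}: if $W$ is a
sum of independent centred random variables with values in intervals of lengths $d_1,\dots,d_N$, and
$D=\sum_i d_i^2$, then
\begin{equation}
\label{eq:hoeffding}
\mathbf E[e^{W}]\le e^{D/8},\qquad \mathbf P(W\ge x)\le e^{-2x^2/D},\quad x>0 .
\end{equation}

\subsection{Sums of weights}
\label{ss:weights}

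Four sums will occur:
\begin{equation}
\label{eq:Z}
\begin{aligned}
Z_0&=\sum_{|\sigma|\le\bT}w(\sigma), &\qquad
Z_1&=\sum_{|\sigma|<\bB}w(\sigma),\\
Z_2&=\sum_{\bT\le|\sigma|<\bT+\ell}w(\sigma), &
Z_3&=\frac1n\sum_{k=\bM}^{\bB-1}\binom nk^{-2}\sum_{\sigma\in A_k}\frac1{w(\sigma)} .
\end{aligned}
\end{equation}

\begin{lemma}[{\bf Size of the four sums}]
\label{lem:weights}
$Z_0\approx Z_1\approx e^{-\beta nR(\bfm)}$, $Z_2\approx e^{-\beta nR(\bft)}$ and
$Z_3\approx e^{\beta nR(\bft)}$.
\end{lemma}

\begin{proof}
Let $\bar w(\sigma)=\exp(\beta n[\frac p2m(\sigma)^2+hm(\sigma)])$, and define $\bar Z_0,\dots,\bar Z_3$
by \eqref{eq:Z} with $\bar w$ in place of $w$. We first compare $Z_j$ with $\bar Z_j$, and then
evaluate $\bar Z_j$.

\medskip\noindent
{\bf 1.} We have
\begin{equation}
\log\frac{w(\sigma)}{\bar w(\sigma)}=\frac\beta n\sum_{i<j}(J_{ij}-p)\sigma_i\sigma_j-\frac{\beta p}2 .
\end{equation}
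By \eqref{eq:hoeffding}, both $w(\sigma)/\bar w(\sigma)$ and its inverse have mean at most
$C_0=e^{\beta^2/16+\beta/2}$. The ratio $Z_j/\bar Z_j$ is a convex combination, with deterministic
coefficients, of the variables $w(\sigma)/\bar w(\sigma)$ (of their inverses if $j=3$). Thus
$\mathbf E[Z_j/\bar Z_j]\le C_0$ and, because $x\mapsto1/x$ is convex, also
$\mathbf E[\bar Z_j/Z_j]\le C_0$. Markov's inequality gives $Z_j\approx\bar Z_j$.

\medskip\noindent
{\bf 2.} With $z_k=\sum_{\sigma\in A_k}\bar w(\sigma)$,
\begin{equation}
\bar Z_0=\sum_{k\le\bT}z_k,\qquad \bar Z_1=\sum_{k<\bB}z_k,\qquad
\bar Z_2=\sum_{k=\bT}^{\bT+\ell-1}z_k,\qquad \bar Z_3=\frac1n\sum_{k=\bM}^{\bB-1}\frac1{z_k}.
\end{equation}
By Stirling's formula, $z_k=O(e^{-\beta nR(a_k)})$ for all $k$, and
$z_k\asymp n^{-1/2}e^{-\beta nR(a_k)}$ uniformly for $a_k$ in compact subsets of $(-1,1)$. By
Lemma~\ref{lem:well} and the choice of $\bfb$, the point $\bfm$ is the unique minimiser of $R$ on
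$[-1,\bfb]$, the point $\bft$ is the unique maximiser on a neighbourhood of $[\bfm,\bfb]$, and both are
nondegenerate. So each sum is comparable to a Gaussian sum of width $\sqrt n$ in $k$, located at $\bfm$
for $j=0,1$ and at $\bft$ for $j=2,3$. The powers of $n$ cancel, which leaves
$\bar Z_0\asymp\bar Z_1\asymp e^{-\beta nR(\bfm)}$, $\bar Z_2\asymp e^{-\beta nR(\bft)}$ and
$\bar Z_3\asymp e^{\beta nR(\bft)}$.
\end{proof}

\subsection{Jump rates for the volume}
\label{ss:rates}

The volume changes by $\pm1$ at rate $r_\pm(\sigma)=\sum_{i\colon\sigma_i=\mp1}r_i(\sigma)$. Its
mean-field approximation is $nq_\pm(m(\sigma))$, where
\begin{equation}
\label{eq:q}
q_\pm(a)=\frac{1\mp a}2\,e^{-2\beta[\mp(pa+h)]_+},\qquad\text{so that}\quad
\frac{q_-(a)}{q_+(a)}=e^{2\beta R'(a)},\quad a\in[-1,1),
\end{equation}
by \eqref{eq:Rprime}. Call the graph \emph{good} if $|r_\pm(\sigma)-nq_\pm(m(\sigma))|\le6\beta\sqrt n$
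for both signs and all $\sigma\in\Sigma_n$.

\begin{lemma}[{\bf Concentration of jump rates}]
\label{lem:rates}
The graph is good with $\mathbf P$-probability at least $1-e^{-2n}$.
\end{lemma}

\begin{proof}
For every $\sigma$,
\begin{equation}
\sum_i\Big|\sum_{j\ne i}(J_{ij}-p)\sigma_j\Big|
=\max_{\eta\in\Sigma_n}\sum_{i<j}(J_{ij}-p)(\eta_i\sigma_j+\eta_j\sigma_i).
\end{equation}
For fixed $(\sigma,\eta)$, the last sum exceeds $2n^{3/2}$ with probability at most $e^{-4n}$, by
\eqref{eq:hoeffding} with $D=2n^2$. There are $4^n$ pairs $(\sigma,\eta)$. So with probability at
least $1-e^{-2n}$ we have $\sum_i|h_i(\sigma)-pm(\sigma)-h|\le2\sqrt n+1$ for all $\sigma$. Now use
\eqref{eq:kappa} and the fact that $x\mapsto e^{-2\beta[x]_+}$ is $2\beta$-Lipschitz.
\end{proof}

\subsection{Drift of the volume}
\label{ss:drift}

\begin{lemma}[{\bf Downhill is fast, uphill is slow}]
\label{lem:drift}
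On good graphs the following hold.\\
{\rm(a)} $\EE_\boxminus[\tau_{\bM}]\le e^{o(n)}$ and
$\max_{\sigma\in A_{\bB}}\EE_\sigma[\tau_{\bT}\wedge\tau_{\bS}]\le e^{o(n)}$.\\
{\rm(b)} Let $x,y\in(-1,1)$ satisfy $R(x)<R(y)$, and let $k,k'$ be levels with $a_k\to x$ and
$a_{k'}\to y$. Then there is a $c>0$ such that
$\max_{\sigma\in A_k}\PP_\sigma(\tau_{k'}\le e^{cn})=o(1)$.
\end{lemma}

\begin{proof}
For a fixed $\theta\in\mathbb R$ and any level $j$, let $f(\sigma)=e^{\theta(|\sigma|-j)}$. Then
$\cL f=(e^\theta-1)(r_+-e^{-\theta}r_-)f$. On a good graph, \eqref{eq:q} gives, with $a=m(\sigma)<1$,
\begin{equation}
\label{eq:Lf}
\frac{\cL f(\sigma)}{nf(\sigma)}=(e^\theta-1)\,q_+(a)\,\big[1-e^{2\beta R'(a)-\theta}\big]+O(n^{-1/2}).
\end{equation}

\medskip\noindent
(a) Take $\theta>0$ and $j=0$. Up to the stopping time in question, the magnetization stays within
$o(1)$ of $[-1,\bfm]\cup[\bft,\bfs]$. There $R'\le o(1)$ and $q_+$ is bounded away from $0$, so
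$\cL f\ge1$ for large $n$. By Dynkin's formula the stopping time has mean at most
$\max f=e^{\theta n}$. Since $\theta>0$ is arbitrary, the claim follows.

\medskip\noindent
(b) By the mean value theorem there is a $z$ strictly between $x$ and $y$ such that
$\theta=\beta R'(z)$ is nonzero and has the sign of $y-x$. Take this $\theta$ and
$j=\lfloor\frac n2(1+z)\rfloor$. At $a=z$ the main term in \eqref{eq:Lf} equals
$-(e^\theta-1)^2q_+(z)<0$. Hence there is a $\rho\in(0,|x-z|)$ such that $\cL f(\sigma)\le0$ whenever
$|m(\sigma)-z|\le\rho$. At all other configurations that can be visited before $\tau_j$, including the
initial one, the sign of $\theta$ gives $f\le e^{-3cn}$ for some $c>0$, and so $\cL f\le e^{-2cn}$. Since
$f\ge0$, and $f=1$ on $A_j$, Dynkin's formula at time $\tau_j\wedge e^{cn}$ yields
\begin{equation}
\PP_\sigma(\tau_{k'}\le e^{cn})\le\PP_\sigma(\tau_j\le e^{cn})\le e^{-3cn}+e^{cn}e^{-2cn},
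\qquad\sigma\in A_k,
\end{equation}
which tends to $0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Dirichlet form bounds}
\label{s:cap}

This section bounds $v$ in terms of the sums in \eqref{eq:Z}. Let
$D_k=\{(\sigma,i)\colon\sigma\in A_k,\ \sigma_i=-1\}$ be the set of upward flips from level $k$. By
reversibility, the Dirichlet form satisfies
\begin{equation}
\label{eq:form}
\cE(f,g):=\sum_{k=0}^{n-1}\sum_{(\sigma,i)\in D_k}w(\sigma)r_i(\sigma)
[f(\sigma)-f(\sigma^i)][g(\sigma)-g(\sigma^i)]=-\sum_\sigma w(\sigma)g(\sigma)\cL f(\sigma).
\end{equation}

\begin{lemma}[{\bf Lower and upper bound}]
\label{lem:CS}
On every graph,
\begin{equation}
\label{eq:CS}
V\ge\frac{Z_0^2}{Z_1Z_2},\qquad
\min_{\xi\in A_{\bM}}v(\xi)^2\le\frac{2}{\kappa(1-\bfb)}\,VZ_1Z_3 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:v} and \eqref{eq:form}, $\cE(v,g)=\sum_\sigma w(\sigma)g(\sigma)$ for every $g$ that
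vanishes on $\{|\sigma|\ge\bB\}$. In particular, $\cE(v,v)\le VZ_1$. Each bound now follows from one
application of the Cauchy-Schwarz inequality.

\medskip\noindent
{\bf 1.} Let $g(\sigma)=\min\{1,\ell^{-1}[\bT+\ell-|\sigma|]_+\}$. Then $\cE(v,g)\ge Z_0$ and
$\cE(g,g)\le n\ell^{-2}Z_2\le Z_2$. Hence $Z_0^2\le\cE(v,v)\,\cE(g,g)\le VZ_1Z_2$.

\medskip\noindent
{\bf 2.} If $(\sigma,i)$ is uniform on $D_k$, then $\sigma$ is uniform on $A_k$ and $\sigma^i$ is
uniform on $A_{k+1}$. Since $v=0$ on $A_{\bB}$, the arithmetic mean $\bar v$ of $v$ over $A_{\bM}$ is
the telescoping sum
\begin{equation}
\bar v=\sum_{k=\bM}^{\bB-1}\frac1{|D_k|}\sum_{(\sigma,i)\in D_k}[v(\sigma)-v(\sigma^i)] .
\end{equation}
Using $|D_k|=(n-k)\binom nk$ and $r_i\ge\kappa$, we get
\begin{equation}
\bar v^{\,2}\le\cE(v,v)\sum_{k=\bM}^{\bB-1}\frac1{|D_k|^2}\sum_{(\sigma,i)\in D_k}
\frac1{w(\sigma)r_i(\sigma)}\le VZ_1\,\frac{n}{\kappa(n-\bB)}\,Z_3 .
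\end{equation}
Finally, $0\le\min_{A_{\bM}}v\le\bar v$ and $n-\bB\ge\frac n2(1-\bfb)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Invariance under initial states}
\label{s:inv}

It remains to show that $v(\xi)$ and $\EE_\xi[\tau_{\bS}]$ are close to $V$ for every
$\xi\in A_{\bM}$. Section~\ref{ss:harnack} gives a Harnack inequality for the function
\begin{equation}
\psi=1+V-v\ge1,
\end{equation}
and Section~\ref{ss:uniform} combines it with the monotone coupling.

\subsection{A Harnack inequality}
\label{ss:harnack}

\begin{lemma}[{\bf Harnack inequality}]
\label{lem:harnack}
Let $\epsilon\in(0,1)$. On every graph, if $\sigma\le\eta$, $|\eta|<\bB$ and
$|\eta|-|\sigma|\le\epsilon n$, then
\begin{equation}
\psi(\eta)\le\Big(\frac{2e}{\kappa\epsilon}\Big)^{\epsilon n}\psi(\sigma).
\end{equation}
\end{lemma}

\begin{proof}
Since $\cL\psi(\sigma)=1\le\psi(\sigma)$, \eqref{eq:kappa} gives
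\begin{equation}
\kappa\sum_i\psi(\sigma^i)\le\sum_ir_i(\sigma)\psi(\sigma^i)
=1+\psi(\sigma)\sum_ir_i(\sigma)\le2n\,\psi(\sigma).
\end{equation}
Suppose that $d=|\eta|-|\sigma|\ge1$. Among the $d$ vertices where $\sigma$ and $\eta$ differ, there
is then an $i$ with $\psi(\sigma^i)\le\frac{2n}{\kappa d}\psi(\sigma)$. Replace $\sigma$ by $\sigma^i$
and repeat until $\eta$ is reached. This gives
\begin{equation}
\frac{\psi(\eta)}{\psi(\sigma)}\le\frac{(2n/\kappa)^d}{d!}
=\Big(\frac2{\kappa\epsilon}\Big)^d\,\frac{(\epsilon n)^d}{d!}
\le\Big(\frac2{\kappa\epsilon}\Big)^{\epsilon n}e^{\epsilon n},
\end{equation}
as claimed.
\end{proof}

\subsection{Uniform hitting time}
\label{ss:uniform}

\begin{lemma}[{\bf Comparison with the maximum}]
\label{lem:uniform}
Fix $\delta>0$. On good graphs, uniformly in $\xi\in A_{\bM}$,
\begin{equation}
\label{eq:uniform}
[1-o(1)]\,V-e^{\delta n}\le v(\xi)\le\EE_\xi[\tau_{\bS}]\le[1+o(1)]\,V+e^{\delta n}.
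\end{equation}
\end{lemma}

\begin{proof}
The middle inequality holds because $\bM<\bB<\bS$. We prove the other two in turn.

\medskip\noindent
{\bf 1.} Choose $\epsilon\in(0,1)$ so small that $\bfm+2\epsilon<\bft$ and
$\epsilon\log\frac{2e}{\kappa\epsilon}<\delta$. Run the monotone coupling $X_t\le Y_t$ from
$X_0=\boxminus$ and $Y_0=\xi$. Let $\zeta$ be the time at which $X$ first hits $A_{\bM}$, and let $G$
be the event that $|Y_t|<\bM+\lfloor\epsilon n\rfloor$ for all $t\le\zeta$. By
Lemma~\ref{lem:drift}(a), $\EE[\zeta]\le e^{o(n)}$. By Markov's inequality and Lemma~\ref{lem:drift}(b)
with $x=\bfm$ and $y=\bfm+2\epsilon$,
\begin{equation}
\PP(G^c)\le\PP(\zeta>e^{cn})+\PP_\xi\big(\tau_{\bM+\lfloor\epsilon n\rfloor}\le e^{cn}\big)=o(1).
\end{equation}
Because $V=v(\boxminus)=\EE[\zeta]+\EE[v(X_\zeta)]$, we have
$\EE[\psi(X_\zeta)]=1+\EE[\zeta]\le e^{o(n)}$. On $G$, Lemma~\ref{lem:harnack} applies to the pair
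$X_\zeta\le Y_\zeta$, so
\begin{equation}
\EE[\psi(Y_\zeta)1_G]\le\Big(\frac{2e}{\kappa\epsilon}\Big)^{\epsilon n}\,\EE[\psi(X_\zeta)]
\le e^{\delta n}.
\end{equation}
Moreover, on $G$ the copy $Y$ has not reached $A_{\bB}$ by time $\zeta$. The strong Markov property of
the pair $(X,Y)$ at $\zeta$, together with $v\ge V-\psi$, now gives
\begin{equation}
v(\xi)\ge\EE[v(Y_\zeta)1_G]\ge V\,\PP(G)-\EE[\psi(Y_\zeta)1_G]\ge[1-o(1)]\,V-e^{\delta n}.
\end{equation}

\medskip\noindent
{\bf 2.} By Lemma~\ref{lem:drift}(a), and Lemma~\ref{lem:drift}(b) with $x=\bfb$ and $y=\bft$, we have,
uniformly in $\sigma\in A_{\bB}$,
\begin{equation}
\PP_\sigma(\tau_{\bT}<\tau_{\bS})\le\PP_\sigma(\tau_{\bT}\wedge\tau_{\bS}>e^{cn})
+\PP_\sigma(\tau_{\bT}\le e^{cn})=o(1).
\end{equation}
Let $U=\max_{|\sigma|\le\bB}\EE_\sigma[\tau_{\bS}]$, which is finite by irreducibility. Apply the strong
Markov property at $\tau_{\bB}$, and again at the next visit to $A_{\bT}\cup A_{\bS}$. This gives
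\begin{equation}
U\le V+\max_{\sigma\in A_{\bB}}\Big(\EE_\sigma[\tau_{\bT}\wedge\tau_{\bS}]
+U\,\PP_\sigma(\tau_{\bT}<\tau_{\bS})\Big)\le V+e^{o(n)}+o(1)\,U .
\end{equation}
Solving for $U$, we obtain the last inequality in \eqref{eq:uniform}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of the main metastability theorem}
\label{s:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:weights},
\begin{equation}
\label{eq:both}
\frac{Z_0^2}{Z_1Z_2}\approx e^{\Gamma n},\qquad Z_1Z_3\approx e^{\Gamma n}.
\end{equation}
Together with Lemma~\ref{lem:rates} and the first bound in \eqref{eq:CS}, this shows that with
$\mathbf P$-probability tending to $1$ the graph is good and $V\ge e^{3\Gamma n/4}$. On this event,
Lemma~\ref{lem:uniform} with $\delta=\Gamma/2$ gives
\begin{equation}
v(\xi)=[1+o(1)]\,V,\qquad\EE_\xi[\tau_{\bS}]=[1+o(1)]\,V,\qquad\text{uniformly in }\xi\in A_{\bM}.
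\end{equation}
The left-hand side of the second bound in \eqref{eq:CS} is therefore $[1+o(1)]V^2$, and the two
bounds become
\begin{equation}
[1-o(1)]\,\frac{Z_0^2}{Z_1Z_2}\le\EE_\xi[\tau_{\bS}]\le\frac{2+o(1)}{\kappa(1-\bfb)}\,Z_1Z_3
\qquad\forall\,\xi\in A_{\bM}.
\end{equation}
By \eqref{eq:both} this proves \eqref{eq:main}. The choice $L_n=n^{11\beta(\bft-\bfm)/6}$ gives
\eqref{eq:dHJ}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
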